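\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathbf T}
\newcommand{\cA}{\mathbf A}
\newcommand{\cB}{\mathbf B}
\newcommand{\cU}{\mathbf U}
\newcommand{\kp}{\mathcal P}
\newcommand{\ko}{\mathcal O}
\newcommand{\gl}{\widetilde{GL^+(2,\RR)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}

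\title{Stability conditions on singular and noncommutative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stability manifolds of dimension two. We prove that all their connected components are contractible for every smooth and proper category of numerical rank two, and for every irreducible complete curve, with arbitrary singularities and in an arbitrary ambient scheme. We then show that this fails for reducible curves, when the central charge factors through the Hilbert polynomial. For a connected nodal curve, the component containing slope stability is contractible for all polarizations if and only if the curve is irreducible or has positive arithmetic genus. In the remaining cases its fundamental group can be free of infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland \cite{Bri} attached to a triangulated category $\cT$ a complex manifold of stability conditions. One usually fixes a surjection $v:K(\cT)\to\Lambda$ onto a lattice and asks the central charges to factor through $v$. The resulting manifold $\Stab_\Lambda(\cT)$ has dimension $\rk\Lambda$.

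The first manifolds to be computed were those of smooth projective curves, where $\Lambda$ is the lattice of rank and degree. They are $\CC\times\HH$ in positive genus \cite{Bri,Mac}, with $\HH$ the upper half plane, and $\CC^2$ for $\PP^1$ \cite{Oka}. Macr\`\i\ \cite{Mac} also proved that the stability manifolds of the generalized Kronecker quivers are connected and simply connected. Further examples of rank two were then treated one at a time; see \cite{BK,BQS,DK}.

These computations suggested that the components of a stability manifold are always contractible. This holds for components of finite type \cite{QW}, but it has recently been disproved in general \cite{CHQY}. Stability manifolds of smooth threefolds can also be disconnected \cite{Nor}. We go back to rank two and ask how far the results of \cite{Mac} extend. The positive part of the answer needs no classification of objects and no assumption on their extensions.

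\begin{theorem}\label{thm:main}
Let $\Lambda$ have rank two. Assume one of the following.
\begin{itemize}
\item[(a)] $\Hom(\ker v,\ZZ)=0$; for example $K(\cT)\cong\ZZ^2$.
\item[(b)] $\cT$ is the category of perfect modules over a smooth and proper dg algebra over $\CC$, and $\Lambda$ is its numerical Grothendieck group.
\end{itemize}
Then every connected component of $\Stab_\Lambda(\cT)$ is contractible, and is biholomorphic to $\CC\times\CC$ or to $\CC\times\HH$.
\end{theorem}

Case (a) includes all finite dimensional algebras with two simple modules. Case (b) includes all admissible subcategories of numerical rank two in derived categories of smooth projective varieties. The theorem also applies to the complexes supported on any irreducible complete curve in any scheme of finite type (Corollary \ref{cor:irr}), for instance on any rational curve in a threefold.

For a polarized projective curve $(C,H)$ the role of rank and degree is taken by the Hilbert polynomial. It defines a lattice of rank two and a manifold $\Stab_H(C)$. Let $\Sigma_H(C)$ be the component containing slope stability. Our second result shows that here the theorems of Macr\`\i\ and Okada break down, and says for which nodal curves they do.

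\begin{theorem}\label{thm:nodal}
Let $C$ be a connected projective nodal curve over $\CC$.
\begin{itemize}
\item[(i)] If $C$ is irreducible, or $p_a(C)>0$, then $\Sigma_H(C)$ is contractible for every polarization $H$.
\item[(ii)] Otherwise there is a polarization $H$ such that $\pi_1(\Sigma_H(C))$ is free of infinite rank.
\end{itemize}
\end{theorem}

The counterexamples are small. Part (ii) applies to a twisted cubic which has degenerated to a conic and a line, with its hyperplane class (Example \ref{ex:cubic}). For a pair of lines in the plane, $\Stab_H(C)$ is disconnected (Example \ref{ex:conic}).

Our methods stop at rank two. We have not been able to decide contractibility for a reducible curve with its full numerical lattice, which is larger than the one in Theorem \ref{thm:nodal}, nor for an arbitrary smooth surface of Picard rank one. See \cite{DV} for what is known about surfaces. Theorem \ref{thm:main} makes no claim of connectedness.

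Several ingredients are known. The relation between walls and tilting is studied in \cite{Woo}, and the decomposition of a two-dimensional stability manifold into orbits, with its dual graph, appears in \cite{BPPW}. The extreme Harder--Narasimhan factors of a test object are used in \cite{BB} to contract a stability manifold. Example \ref{ex:conic} uses a numerically trivial symmetry, in the spirit of \cite{Nor}.

\medskip

The paper is organized as follows. In Section \ref{sec:two} we divide a two-dimensional stability manifold into chambers and walls. In Section \ref{sec:tree} we show that the dual graph is a tree under the hypotheses of Theorem \ref{thm:main}, and we deduce a structure theorem for autoequivalences. Section \ref{sec:ex} is devoted to curves.

\section{Stability conditions in rank two}\label{sec:two}

Let $\cT$ be an essentially small triangulated category, and $v:K(\cT)\to\Lambda\cong\ZZ^2$ a surjection. We evaluate linear forms on $\Lambda$ at objects of $\cT$ by means of $v$. A \emph{heart} is the heart of a bounded $t$-structure.

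We denote by $\Stab_\Lambda(\cT)$ the set of stability conditions $\sigma=(Z,\kp)$ with $Z\in\Hom(\Lambda,\CC)$ which have the support property: $|Z(E)|\geq c\|v(E)\|$ for some $c>0$ and all semistable $E$. We write $\phi^\pm(E)$ for the extreme phases of the Harder--Narasimhan factors of $E$, and $m(E)$ for its mass. We use the following standard facts.

\begin{itemize}
\item The map $\sigma\mapsto Z$ is a local homeomorphism to $\Hom(\Lambda,\CC)$. The functions $\phi^\pm(E)$ and $\log m(E)$ are continuous, uniformly in $E$ \cite{Bri,Bay}.
\item The group $\gl$ acts on $\Stab_\Lambda(\cT)$. It composes $Z$ with a real linear map, and it relabels the phases by an increasing bijection $f$ with $f(\phi+1)=f(\phi)+1$. It contains $\CC$ as a subgroup \cite[Lemma 8.2]{Bri}.
\item A stability function on a heart of finite length extends uniquely to a stability condition \cite[Proposition 5.3]{Bri}.
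\item If one heart is contained in another, they are equal; cf.\ \cite[Lemma 2.3]{Mac}.
\end{itemize}

For $E\neq0$, the pair $(\log m(E),\phi^+(E))$ shows that $\CC$ acts freely and properly. Hence each component $\Sigma$ is a holomorphic principal $\CC$-bundle over the Riemann surface $\Sigma/\CC$.

\begin{remark}
In \cite{Bri,Mac} local finiteness is assumed in place of the support property. The two-dimensional components are the same for both definitions. Any other component has dimension one, so it is a single $\CC$-orbit and is contractible.
\end{remark}

As in \cite{Mac}, we call $\sigma$ \emph{non-degenerate} if $Z:\Lambda_\RR\to\CC$ is an isomorphism, and \emph{degenerate} otherwise.

\begin{lemma}\label{lem:basic}
(i) The connected components of the non-degenerate locus are free orbits of $\gl$. In particular they are contractible.

(ii) If $\sigma$ is degenerate, all its phases lie in a coset $\phi+\ZZ$, and $\kp(\phi)$ is a heart of finite length.
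\end{lemma}
\begin{proof}
(i) The group $GL^+(2,\RR)$ acts freely, with open orbits, on the isomorphisms $\Lambda_\RR\to\CC$. So the orbit of a non-degenerate $\sigma$ is open. Its stabilizer consists of even shifts, and is therefore trivial.

(ii) The image of $Z$ lies in a real line. This gives the first claim, and so $\kp(\phi)=\kp((\phi-1,\phi])$ is a heart. On this heart $|Z|$ is additive, and by the support property it is bounded away from zero on nonzero objects.
\end{proof}

We call the orbits in (i) \emph{chambers}.

\begin{definition}
A heart $\cA$ is \emph{positive} if it has finite length, it has finitely many simple objects, and some real linear form on $\Lambda$ is positive on all of them. For such a heart we set
$$\Theta_\cA=\{\sigma : \cA\subseteq\kp(I)\text{ for some compact interval $I$ of length}<1\},$$
$$W_\cA=\{\sigma:\cA\subseteq\kp(\phi)\text{ for some }\phi\}.$$
We call $W_\cA$ the \emph{wall} of $\cA$.
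\end{definition}

Two walls meet only if their hearts differ by a shift, and then they coincide. If a positive heart $\cA$ equals $\kp((\phi,\phi+1])$ for some $\phi$, then $\sigma\in\Theta_\cA$, because $\cA$ has finitely many simple objects.

The classes of the objects of a positive heart span a strictly convex cone in $\Lambda_\RR$. Choose simple objects $S$ and $T$ whose classes span its two extremal rays.

\begin{lemma}\label{lem:theta}
The set $\Theta_\cA$ is open and contractible. It is the disjoint union of $W_\cA$ and of two chambers, defined by $\phi(S)>\phi(T)$ and by $\phi(S)<\phi(T)$. The wall $W_\cA$ is a closed, two-sided real hypersurface of $\Stab_\Lambda(\cT)$.
\end{lemma}
\begin{proof}
Let $G$ be the sum of the simple objects of $\cA$. Then $\Theta_\cA$ is defined by $\phi^+(G)-\phi^-(G)<1$, and $W_\cA$ by $\phi^+(G)=\phi^-(G)$. So the first set is open and the second is closed.

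For $\sigma\in\Theta_\cA$ we have $\cA=\kp((\phi^+(G)-1,\phi^+(G)])$. Hence the simple objects of $\cA$ are stable, and their phases lie between $\phi(S)$ and $\phi(T)$. Put $w_S=\log|Z(S)|+i\pi\phi(S)$, and define $w_T$ likewise. We claim that
$$(w_S,w_T):\Theta_\cA\longrightarrow\{(w,w')\in\CC^2:|\mathrm{Im}(w-w')|<\pi\}$$
is bijective. Using the action of $\CC$, we may assume that both imaginary parts lie in $(0,\pi]$. Then $Z(S)=e^w$ and $Z(T)=e^{w'}$ define a stability function on $\cA$, and so a unique stability condition with heart $\cA$. It has the support property, since $Z$ does not vanish at any nonzero point of the cone of $\cA$. This proves the claim.

The map is a local homeomorphism, hence a homeomorphism onto a convex set. It takes $W_\cA$ to the hyperplane $\mathrm{Im}(w-w')=0$. Each of the two sides is connected, non-degenerate and $\gl$-invariant, so it is a chamber.
\end{proof}

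We say that these two chambers are \emph{adjacent} to $W_\cA$.

\subsection{Tilting}

In this subsection $\cT$ is $\CC$-linear, with finite dimensional $\Hom$ spaces. Let $\cA$ be a heart of finite length with finitely many simple objects, and let $\cT^{\leq0}$ be its aisle. Let $S$ be a simple object with $\Ext^1(S,S)=0$. The \emph{tilt of $\cA$ at $S$} is the heart $\cA'$ with aisle
\begin{equation}\label{eq:aisle}
\{E\in\cT^{\leq0}:\Hom(E,S)=0\}.
\end{equation}
By \cite[Proposition 5.4]{KQ} it has finite length. Its simple objects are $S[1]$ and, for each simple object $X\not\cong S$ of $\cA$, the universal extension
\begin{equation}\label{eq:univ}
0\to\Ext^1(X,S)^*\otimes S\to X'\to X\to0.
\end{equation}

\begin{lemma}\label{lem:tilt}
Assume that $v(S)\neq0$, and that some real linear form $\theta$ vanishes on $S$ and is positive on the other simple objects of $\cA$. Then $\cA$ and $\cA'$ are positive. Moreover, the chamber adjacent to $W_\cA$ in which $S$ is the simple object of lowest phase is also adjacent to $W_{\cA'}$.
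\end{lemma}
\begin{proof}
Choose a linear form $\psi$ with $\psi(S)>0$. Since $\theta(X')=\theta(X)$, for small $\varepsilon>0$ the form $\theta+\varepsilon\psi$ is positive on the simple objects of $\cA$, and $\theta-\varepsilon\psi$ is positive on those of $\cA'$.

The class of $S$ spans an extremal ray of the cone of $\cA$, and this ray contains the class of no other simple object. So, for $\sigma$ in the given chamber, $\phi=\phi(S)$ is strictly smaller than the phases of the other simple objects. Then $\cA=\kp([\phi,\phi+1))$, and $\kp(\phi)$ consists of the direct sums of copies of $S$. Hence the aisle \eqref{eq:aisle} is $\kp((\phi,\infty))$. Thus $\cA'=\kp((\phi,\phi+1])$ and $\sigma\in\Theta_{\cA'}$.
\end{proof}

\section{Hearts with two simple objects}\label{sec:tree}

\subsection{Hearts of finite length}

The hypotheses of Theorem \ref{thm:main} are used only through the next lemma.

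\begin{lemma}\label{lem:twosimples}
Under (a) or (b), every heart of finite length in $\cT$ has exactly two simple objects.
\end{lemma}
\begin{proof}
Let $\cA$ be such a heart. The group $K(\cT)$ is free on the simple objects of $\cA$, so it is enough to show that $v$ is injective. In case (a) the subgroup $\ker v$ is free and has no nonzero map to $\ZZ$, so it vanishes.

In case (b), $\cT$ has a classical generator. Every simple object of $\cA$ is a composition factor of one of its cohomology objects. So there are finitely many of them, say $S_1,\dots,S_n$.

Fix $i$. Following Rickard \cite{Ric}, set $X_0=S_i$ and define $X_{p+1}$ as the cone of the evaluation map
$$Y_p=\bigoplus_j\bigoplus_{k>0}\Hom^k(S_j,X_p)\otimes S_j[-k]\longrightarrow X_p.$$
The sum is finite because $\cT$ is proper. We have $Y_p\in\cT^{\geq1}$, and so $X_p\in\cT^{\geq0}$ for all $p$. The map $\Hom^1(S_j,Y_p)\to\Hom^1(S_j,X_p)$ is bijective. Hence $\Hom^k(S_j,X_p)\to\Hom^k(S_j,X_{p+1})$ is bijective for $k\leq0$. For $k>0$ it is zero by construction.

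It follows that the cohomological functor $h=\varinjlim\Hom(-,X_p)$ takes the value $\CC$ on $S_i$, and vanishes on all the other objects $S_j[k]$. By d\'evissage, $\bigoplus_kh(E[k])$ is finite dimensional for every $E$. Such a functor on $\cT$ is representable \cite[Theorem 1.3]{BVdB}, say by $I_i$. Then $\chi(S_j,I_i)=\delta_{ij}$, so the $S_j$ are numerically independent.
\end{proof}

\subsection{The graph of chambers}

Assume (a) or (b), and fix a connected component $\Sigma$. By Lemmas \ref{lem:basic} and \ref{lem:twosimples}, every degenerate point of $\Sigma$ lies on the wall of a positive heart with two simple objects.

Let $\Gamma$ be the graph whose vertices are the chambers in $\Sigma$ and whose edges are the walls in $\Sigma$. Each edge joins the two adjacent chambers. Since $\Sigma$ is connected, so is $\Gamma$, by Lemma \ref{lem:theta}.

\begin{proposition}\label{pro:tree}
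The graph $\Gamma$ is a tree.
\end{proposition}
\begin{proof}
Suppose that $\Gamma$ has a cycle, with $n$ distinct vertices and $n$ distinct edges. Let $W_\cB$ be one of these edges, and let $G$ be the sum of the two simple objects of $\cB$. To a chamber $c$ we attach the heart
$$\cA_c=\kp\big((\phi^+(G)-1,\phi^+(G)]\big),\qquad\sigma=(Z,\kp)\in c.$$
It does not depend on $\sigma$, since $c$ is an orbit of $\gl$.

Let $W_\cA$ be any edge. Let $a$ be the least integer such that the cohomology object $H^a_\cA(G)$ is nonzero, and let $S$ be a simple subobject of $H^a_\cA(G)$. Let $T$ be the other simple object of $\cA$, and let $c$ be the end of $W_\cA$ on which $\phi(S)>\phi(T)$.

On $c$ we have $\cA=\kp((\phi(S)-1,\phi(S)])$. The object $G$ is an iterated extension of objects of $\cA[-j]$ with $j\geq a$, so $\phi^+(G)\leq\phi(S)-a$. The nonzero morphism $S[-a]\to G$ gives the opposite inequality. Therefore $\cA_c=\cA[-a]$.

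So every edge of the cycle is the wall of $\cA_c$ for at least one of its ends $c$. For $W_\cB$ this holds at both ends, because both simple objects of $\cB$ are subobjects of $G$. A vertex $c$ determines at most one edge in this way. Hence the cycle has at least $n+1$ vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Gamma$ has no edge, then $\Sigma$ is a chamber, and it is contractible.

Otherwise the sets $\Theta_\cA$ cover $\Sigma$. A compact subset of $\Sigma$ lies in the union of the $\Theta_\cA$ over the edges of a finite subtree. Order these edges so that each one after the first meets the union of the previous ones in exactly one vertex. At each step we then glue a contractible open set along a single chamber, which is contractible. So the union is contractible. Hence all the homotopy groups of the manifold $\Sigma$ vanish, and $\Sigma$ is contractible.

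In both cases $\Sigma/\CC$ is a contractible Riemann surface, so it is $\CC$ or $\HH$. On these surfaces $H^1(\ko)=0$, and so the principal $\CC$-bundle $\Sigma\to\Sigma/\CC$ is holomorphically trivial.
\end{proof}

\subsection{Autoequivalences}

We keep the same hypotheses. Consider the autoequivalences of $\cT$ which preserve $\ker v$ and $\Sigma$. Let $\mathcal G$ be the group of biholomorphisms of $\Sigma/\CC$ which they induce.

\begin{corollary}\label{cor:aut}
The group $\mathcal G$ is a free product of copies of $\ZZ$, $\ZZ/2$ and $\ZZ/3$.
\end{corollary}
\begin{proof}
The group $\mathcal G$ acts on the tree $\Gamma$. For a chamber $c$, the central charge identifies $c/\CC$ with a half plane in $\PP(\Hom(\Lambda,\CC))$. An element of $\mathcal G$ fixing $c$ acts there through $PSL(\Lambda)$, and by the identity theorem it is determined by this action. So the vertex stabilizers are subgroups of $PSL(2,\ZZ)=\ZZ/2*\ZZ/3$.

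An autoequivalence fixing an edge $W_\cA$ and both its ends fixes the two simple objects of $\cA$, up to a common shift. It acts on $\Lambda$ by $\pm1$, so it is trivial in $\mathcal G$. Hence $\mathcal G$ acts on the barycentric subdivision of $\Gamma$ with trivial edge stabilizers, and the new vertices have stabilizers of order at most two. The claim follows from Bass--Serre theory and the Kurosh subgroup theorem \cite[Chapter I, \S5]{Ser}.
\end{proof}

\section{Examples}\label{sec:ex}

All schemes are of finite type over $\CC$.

\subsection{Irreducible curves}

Let $C$ be an integral complete curve, closed in a scheme $X$. Let $D_C(X)$ be the category of bounded complexes of coherent sheaves on $X$ with cohomology supported on $C$. By d\'evissage, its Grothendieck group is that of the coherent sheaves on $C$. Let $v=(\rk,\chi):K(D_C(X))\to\ZZ^2$.

\begin{corollary}\label{cor:irr}
Every connected component of $\Stab_{\ZZ^2}(D_C(X))$ is biholomorphic to $\CC\times\CC$ or to $\CC\times\HH$. In particular this holds for the bounded derived category of every irreducible projective curve, reduced or not.
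\end{corollary}
\begin{proof}
Let $\nu:\widetilde C\to C$ be the normalization. The Grothendieck group is generated by $\nu_*\ko_{\widetilde C}$ and by the structure sheaves of points. So $\ker v$ is a quotient of $\mathrm{Pic}^0(\widetilde C)$. It is divisible, and hypothesis (a) holds.
\end{proof}

\subsection{Nodal curves of positive genus}

From now on $C$ is a connected projective nodal curve, with irreducible components $C_1,\dots,C_n$. Let $H$ be an ample line bundle, of degree $d_i$ on $C_i$. For $E$ in the bounded derived category $D(C)$ of coherent sheaves we set
$$r(E)=\sum_id_i\rk_{C_i}(E),\qquad v(E)=(r(E),\chi(E)).$$
Thus $\chi(E\otimes H^t)=r(E)t+\chi(E)$. We take for $\Lambda$ the image of $v$, and write $\Stab_H(C)$ for $\Stab_\Lambda(D(C))$.

Stability of sheaves with respect to the slope $\chi/r$ defines a non-degenerate stability condition $\sigma_H$, with central charge $-\chi+ir$. Its connected component is $\Sigma_H(C)$.

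\begin{proof}[Proof of Theorem \ref{thm:nodal}(i)]
The irreducible case is Corollary \ref{cor:irr}. Assume $p_a(C)>0$. We show that $\Sigma_H(C)$ is the chamber of $\sigma_H$. Near a degenerate stability condition all phases are close to one coset of $\ZZ$. So it is enough to show that the slopes of semistable sheaves are dense in $\RR$, for then the chamber is closed.

First, every connected polarized nodal curve has a semistable line bundle of any given Euler characteristic. We recall the argument, which goes back to \cite{OS}. Let $\mu$ be the prescribed slope. For a line bundle $L$ of slope $\mu$, put
$$q_i=\deg_{C_i}L-\tfrac12\deg_{C_i}\omega_C-\mu d_i,$$
so that $\sum q_i=0$. If a subcurve $Y$ meets the rest of the curve in $k_Y$ points, then
$$\chi(L|_Y)-\mu\,r(L|_Y)=\sum_{C_i\subseteq Y}q_i+\tfrac12k_Y.$$
The Laplacian $\Delta$ of the dual graph is positive definite on vectors of sum zero. Choose $L$ so that $\langle q,\Delta^{-1}q\rangle$ is minimal. Adding $\Delta\mathbf 1_Y$ to the multidegree of $L$ changes this quantity by $2\sum_{C_i\subseteq Y}q_i+k_Y$, which is therefore non-negative. The pure one-dimensional quotients of $L$ are the sheaves $L|_Y$, so $L$ is semistable.

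Since $p_a(C)>0$, we have $H^1(C,\ZZ)\neq0$. So for every $m$ there is a connected cyclic \'etale cover $\pi:C'\to C$ of degree $m$. Let $L$ be a $\pi^*H$-semistable line bundle on $C'$, with $\chi(L)=e$. Then $\pi^*\pi_*L$ is the sum of the translates of $L$, so it is semistable. Hence $\pi_*L$ is semistable. Its slope is $e/(m\sum d_i)$, and $e$ and $m$ are arbitrary.
\end{proof}

\subsection{Nodal curves of genus zero}

Assume now that $p_a(C)=0$ and $n\geq2$, so that $C$ is a tree of projective lines. Let $M$ be the line bundle of degree $1$ on $C_1$ and of degree $0$ on the other components. Set
$$B_i=M\otimes\ko_{C_i}(-1),\qquad B=B_1=\ko_{C_1}.$$
We have
\begin{equation}\label{eq:van}
\Hom^\bullet(M,B_i)=0,\qquad\Ext^1(M,M)=0,\qquad\Ext^1(B,B)=0.
\end{equation}
The first two groups are $H^\bullet(\PP^1,\ko(-1))$ and $H^1(C,\ko_C)$. The third vanishes because $H^1(\ko_{C_1})=0$, and $\Ext^1_R(R/y,R/y)=0$ for $R=\CC[[x,y]]/(xy)$.

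For an integer $N\geq1$ put $D=(n-1)N$, and take the polarization with
$$d_1=D+1,\qquad d_2=\dots=d_n=N.$$
The sheaves $B_2,\dots,B_n$ have slope $0$, while $B$ and $M$ have slopes
$$\beta=\frac1{D+1}\ <\ \mu=\frac2{2D+1}.$$
Write $\theta_x=\chi-xr$ for $x\in\RR$. Then
\begin{equation}\label{eq:theta}
\theta_\beta(M)=\frac1{D+1},\qquad\theta_\mu(B[1])=\frac1{2D+1},\qquad\theta_x(B_i[1])=xN\quad(i\geq2).
\end{equation}

\begin{lemma}\label{lem:start}
The extension closure $\cA$ of $M,B_1[1],\dots,B_n[1]$ is a heart of finite length, and these are its simple objects. It is positive, and $\sigma_H\in\Theta_\cA$.
\end{lemma}
\begin{proof}
Fix $x\in(\beta,\mu)$. Let $\cB$ be the heart obtained by tilting the category of coherent sheaves at the slope $x$. It is of the form $\kp((\phi,\phi+1])$ for $\sigma_H$.

The numbers $x_i=\theta_x(B_i[1])$ are positive and the $B_i$ are stable, so $B_i[1]\in\cB$. For a nonempty subcurve $Y$ we have
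$$\theta_x(M|_Y)=h^0(\ko_Y)-\sum_{C_i\subseteq Y}x_i\ \geq\ 1-\sum_ix_i=\theta_x(M)>0.$$
So $M\in\cB$ as well.

These $n+1$ objects have only scalar endomorphisms, and there are no nonzero morphisms between distinct ones. By \cite[1.2]{Rin}, $\cA$ is closed under kernels and cokernels in $\cB$, and it has finite length, with the given simple objects. Hence the complexes whose $\cB$-cohomology lies in $\cA$ form a triangulated subcategory.

Since $C$ is a tree, the kernel of $M\to M|_{C_i}$ is an iterated extension of the $B_j$ with $j\neq i$. So this subcategory contains $M|_{C_i}$ and $B_i$. It therefore contains all sheaves on each $C_i$, and hence all of $D(C)$. Thus $\cA=\cB$. Finally, $\theta_x$ is positive on the simple objects.
\end{proof}

Let $\cU$ be the aisle of $\cA$. For integers $0\leq l<k$ define
$$\cU(l,k)=\{E\in\cU:\ \Hom(E,M[j])=0\text{ for }j<l,\ \ \Hom(E,B[j])=0\text{ for }j<k\}.$$
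We have $\cU(0,1)=\cU$. None of these subcategories depends on $N$.

\begin{lemma}\label{lem:grid}
(i) $\cU(l,k)$ is the aisle of a heart $\cA(l,k)$ of finite length. Its simple objects are $M[l]$, $B[k]$ and objects $X_2,\dots,X_n$, with
$$[X_i]\in[B_i[1]]+\ZZ[M]+\ZZ[B]\quad\text{in }K(D(C)).$$

(ii) $\cA(l,k+1)$ is the tilt of $\cA(l,k)$ at $B[k]$. If $k\geq l+2$, then $\cA(l+1,k)$ is the tilt of $\cA(l,k)$ at $M[l]$.

(iii) No two of these hearts are equal up to shift.
\end{lemma}
\begin{proof}
We prove (i) and (ii) by induction, starting from $\cA(0,1)=\cA$. We prove at the same time that there are morphisms $X_i\to B_i[1]$ whose cones lie in $\cU[1]$.

Assume (i) for $(l,k)$. By \eqref{eq:van} we can tilt at $B[k]$ and at $M[l]$, and \eqref{eq:aisle} gives (ii). Tilting at $B[k]$ leaves $M[l]$ unchanged, since $\Hom^\bullet(M,B)=0$. If $k\geq l+2$, tilting at $M[l]$ leaves $B[k]$ unchanged, since
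$$\Ext^1(B[k],M[l])=\Ext^{l-k+1}(B,M)$$
is an $\Ext$ group of negative degree between sheaves. In both cases \eqref{eq:univ} replaces $X_i$ by an object $X_i'$ with a morphism $X_i'\to X_i$. The cone of this morphism is a sum of copies of $B[k+1]$, or of $M[l+1]$, and these lie in $\cU[1]$. This completes the induction.

Since $B_2[1]\notin\cU[1]$, we get $X_2\notin\cU[1]$. So every $\cU(l,k)$ is contained in $\cU$ and not in $\cU[1]$, and two such aisles cannot differ by a nonzero shift. A heart contains at most one shift of $M$ and at most one shift of $B$, so $\cA(l,k)$ determines $(l,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}(ii)]
Consider the following diagram, in which $(l,k)$ stands for $\cA(l,k)$ and each arrow is a tilt.
$$
\begin{array}{ccccccccc}
&&&&(2,3)&\to&(2,4)&\to&(2,5)\\
&&&&\uparrow&&&&\uparrow\\
&&&&(1,3)&&&&(1,5)\\
&&&&\uparrow&&&&\uparrow\\
(0,1)&\to&(0,2)&\to&(0,3)&\to&(0,4)&\to&(0,5)
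\end{array}
$$
Only finitely many objects $X_i$ occur in these hearts, and their classes do not depend on $N$. By \eqref{eq:theta} and Lemma \ref{lem:grid}(i), both $\theta_\beta(X_i)$ and $\theta_\mu(X_i)$ tend to $1/(n-1)$ as $N\to\infty$. Fix $N$ so large that all these numbers are positive.

A horizontal arrow is a tilt at $B[k]$ with $l$ even. There $\theta_\beta$ vanishes on $B[k]$ and is positive on the other simple objects. A vertical arrow is a tilt at $M[l]$ with $k$ odd. There $\theta_\mu$ vanishes on $M[l]$ and is positive on the other simple objects.

So Lemma \ref{lem:tilt} applies to every arrow. All the hearts in the diagram are positive, and each arrow gives a chamber adjacent to the walls of its source and of its target. By Lemma \ref{lem:start}, all these walls and chambers lie in $\Sigma_H(C)$.

Now go once around the square, through the chambers of its eight arrows. Two consecutive chambers are adjacent to the wall of the heart between them. If they are equal we stay inside that chamber; otherwise we cross this wall once, transversally. We obtain a loop $\gamma$ in $\Sigma_H(C)$ which has no other degenerate points.

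Let $W$ be the wall of $\cA(0,3)$. Two arrows of the square start at $(0,3)$. In the chamber of one of them the simple object of lowest phase is $B[3]$, and in the chamber of the other it is $M$. These are the two different sides of $W$. By Lemma \ref{lem:grid}(iii), the other seven walls are disjoint from $W$. So $\gamma$ crosses $W$ exactly once. Since $W$ is a closed two-sided hypersurface, intersection with $W$ defines a homomorphism $H_1(\Sigma_H(C),\ZZ)\to\ZZ$, and it sends $\gamma$ to $\pm1$.

Tensoring with $H$ acts on $\Lambda$ and preserves the chamber of $\sigma_H$. So it preserves $\Sigma_H(C)$. The cone of $\cA(0,3)\otimes H^m$ has extremal rays of slopes $\beta+m$ and $\mu+m$, so the walls $W\otimes H^m$ are pairwise distinct. The loop $\gamma$ meets only finitely many walls. Hence, for $p$ large, $\gamma\otimes H^{pm}$ meets $W\otimes H^{pm'}$ only when $m=m'$.

The loops $\gamma\otimes H^{pm}$, for $m\in\ZZ$, are therefore independent in homology. So the Riemann surface $\Sigma_H(C)/\CC$ has first homology of infinite rank. It is not compact, and its fundamental group is free of infinite rank. This group is $\pi_1(\Sigma_H(C))$.
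\end{proof}

The loop $\gamma$ goes around the heart $\cA(1,4)$, which is not positive. Indeed, $\theta_x$ is positive on $M[1]$ only for $x>\mu$ and on $B[4]$ only for $x<\beta$, while $-\theta_x$ is negative on $X_2$ for $\beta<x<\mu$ and $N$ large. With only two simple objects this cannot happen, since their classes form a basis of $\Lambda$.

\begin{example}\label{ex:cubic}
For $n=2$ one can take $N=1$. Then $(C,H)$ is the union of a conic and a line in $\PP^3$ meeting at one point, and $\beta=1/2$, $\mu=2/3$.

Write $\ko(a_1,a_2)$ for the line bundle of degree $a_i$ on $C_i$, so that $M=\ko(1,0)$. The first tilt replaces $X_2=B_2[1]$ by $\ko(1,-1)[1]$. The tilt at $M$ replaces this object by the cokernel of $\ko(1,-1)\to M^{\oplus2}$, which is $\ko(1,1)$. The other tilts in the diagram do not change $X_2$, because a line bundle on $C$ has no $\Ext^{\geq2}$ to any sheaf. The values of $\theta_x(X_2)$ are thus $x$, $3x-1$ and $3-3x$. All of them are positive at $\beta$ and at $\mu$.
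\end{example}

\begin{example}\label{ex:conic}
Let $C$ be a pair of distinct lines in $\PP^2$, with $H=\ko_C(1)$. The involution $g$ exchanging the lines acts trivially on $\Lambda$ and fixes $\sigma_H$. Since $\sigma\mapsto Z$ is a local homeomorphism, the fixed locus of $g$ in $\Stab_H(C)$ is open and closed.

By Example \ref{ex:cubic}, the heart $\cB=\cA(0,3)\otimes M^{-1}$ has the simple objects
$$\ko_C,\qquad\ko_{C_1}(-1)[3],\qquad\ko(0,-1)[1].$$
For the present polarization the form $\chi-r/4$ is positive on all three, so $\cB$ is a positive heart. If $g$ preserved $\cB$, then $\cB$ would contain $\ko_{C_2}(-1)[3]$, and hence the extension $\ko(0,-1)[3]$. This is impossible, since $\cB$ contains $\ko(0,-1)[1]$. So $W_\cB$ lies outside the fixed locus of $g$, and $\Stab_H(C)$ is disconnected.
\end{example}

\end{document}
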